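\documentclass{amsproc}
\usepackage{amssymb, hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem*{main*}{Main theorem}
\theoremstyle{definition}
\newtheorem*{defn*}{Definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\newcommand{\lca}{locally compact abelian group}
\newcommand{\R}{\mathbf R}
\newcommand{\T}{\mathbf T}
\newcommand{\Z}{\mathbf Z}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\newcommand{\cl}[1]{\overline{#1}}
\DeclareMathOperator{\End}{End}

\title[Symplectic self-duality in finite exponent]{Symplectic self-dualities of locally compact\\ abelian groups of finite exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
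  For which integers $m$ is every symplectic self-duality of a locally compact abelian group of exponent $m$ isomorphic to the standard one on a product $A\times\hat A$?
  We show that this happens exactly when $m$ is squarefree, and, for second countable groups, exactly when $m$ is not divisible by the fourth power of a prime.
  For odd $p$, the counterexamples of the least exponents $p^2$ and $p^4$ admit no symmetric self-duality, and so are not of the form $A\times \hat A$ even as topological groups.
  This strengthens a theorem of Prasad, Shapiro and Vemuri, and answers in the negative the question of whether every self-dual locally compact abelian group has a symmetric self-duality.
\end{abstract}
\maketitle

\section{The main questions}
\label{sec:questions}
We write $\T=\R/\Z$, and $\hat L$ for the Pontryagin dual of a \lca{} $L$.
Homomorphisms of topological groups are assumed continuous, and isomorphisms are homeomorphisms.
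\begin{defn*}[Symplectic and symmetric self-dualities]
  An isomorphism $\nabla:L\to\hat L$ is called a self-duality. We put $\pair xy=\nabla(x)(y)$.
  The self-duality is symplectic if $\pair xx=0$ identically, and symmetric if $\pair xy=\pair yx$ identically.
  A subgroup on which the pairing vanishes is isotropic.
\end{defn*}
\begin{example}
  \label{eg:standard}
  If $A$ is a \lca{}, the pairings
  \begin{equation*}
    ((x,\chi),(y,\lambda))\mapsto \chi(y)-\lambda(x)
    \quad\text{and}\quad
    ((x,\chi),(y,\lambda))\mapsto \chi(y)+\lambda(x)
  \end{equation*}
  give a symplectic self-duality $\nabla^0$ and a symmetric self-duality of $A\times \hat A$, respectively.
\end{example}
\begin{defn*}[Standard pairs and triples, after \cite{PSV}]
  The pair $(L,\nabla)$ is standard if, for some $A$, there is an isomorphism $L\to A\times \hat A$ carrying $\nabla$ to $\nabla^0$.
  For a maximal isotropic subgroup $G$, the triple $(L,\nabla,G)$ is standard if such an isomorphism can be found which takes $G$ to the product of a closed subgroup of $A$ with its annihilator.
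\end{defn*}
Prasad, Shapiro and Vemuri \cite[Theorem~11.2]{PSV} found a group which has a symplectic self-duality and is not isomorphic to any $A\times\hat A$.
It is a restricted product of finite $p$-groups over all odd primes.
Each of its primary components is standard, so the example depends on the presence of infinitely many primes.
Can standardness fail at a single prime, and if so, at what exponent does it first fail?
Can a self-dual group be so far from $A\times \hat A$ that it has no symmetric self-duality?
Both questions are answered here (Theorems~\ref{theorem:examples} and~\ref{theorem:exponents}).
\begin{main*}
  Let $p$ be a prime.
  The least exponent of a locally compact abelian $p$-group with a non-standard symplectic self-duality is $p^2$.
  Among second countable groups it is $p^4$.
  If $p$ is odd, both minima are attained by groups which have no symmetric self-duality, and which are therefore not isomorphic to any $A\times \hat A$.
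\end{main*}

\section{Overview}
\label{sec:overview}
Structure theorems for torsion-free self-dual groups were proved by Rajagopalan and Soundararajan \cite{RS} in the metrizable case, and by Wu \cite{Wu} for a larger class.
Corwin \cite{Corwin} and Fuchs and Hofmann \cite{FH1,FH2} approached self-duality through extensions of a discrete group by its compact dual, with an emphasis on symmetric self-dualities.
In their account of this work, Prasad, Shapiro and Vemuri record as open the question of whether every self-dual group has a symmetric (or strong) self-duality \cite[Section~2]{PSV}.

Besides their counterexample, they proved standardness for several classes of groups, among them finite groups, divisible groups and groups of prime exponent \cite{PSV}.
Bonatto and Dikranjan \cite{BD} later studied the relation between symplectic self-dualities and generalized Heisenberg groups.
We know of no earlier non-standard pair whose group has finite exponent, or is a topological $p$-group.
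Nor do we know of a general standardness theorem in exponent $p^2$ or $p^3$.

Section~\ref{sec:generalities} fixes notation and gives a way to construct symplectic self-dualities from discrete data, a variant of the pull-back construction in \cite[Section~10]{PSV}.
Section~\ref{sec:standard} proves standardness for second countable groups of exponent at most $p^3$.
It uses a form of the splitting criterion \cite[Theorem~9.1]{PSV} which is valid also for $p=2$, and a classical lemma on spaces of countable dimension (see \cite{Kaplansky,Gross}).

Section~\ref{sec:obstruction} describes the obstruction behind all our examples.
Although the pairing on $L$ is alternating, it can induce a quadratic form of rank one on a module over the endomorphism ring of $L$.
Such a module is found for groups of weight $\aleph_1$ in Section~\ref{sec:aleph}.
It is well known that alternating spaces of uncountable dimension can lack large isotropic subspaces \cite{SS}.
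Our argument is closer to Semadeni's proof that $C[0,\omega_1]$ is not isomorphic to its square \cite{Semadeni}, from which we take the idea of an invariant made of ideal elements located at $\omega_1$.
In Section~\ref{sec:countable} such a module is found for a second countable group, using three closed subgroups which every endomorphism preserves.
The quadratic form there is an analogue of the one that Wall \cite{Wall} attached to three Lagrangian subspaces.

The conclusions are drawn in Section~\ref{sec:conclusions}.
They include torsion-free counterexamples, and non-standard symplectic self-dualities on groups which are of the form $A\times \hat A$.
For $p=2$ we determine the least exponents of non-standard pairs, but not those of symplectically self-dual groups which fail to be isomorphic to any $A\times\hat A$ (Remark~\ref{remark:two}).

\section{Generalities}
\label{sec:generalities}
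From now on $\nabla$ denotes a symplectic self-duality of a \lca{} $L$.
For a subgroup $S$ of $L$, let $S^\perp$ be the subgroup of $L$ consisting of the elements orthogonal to $S$. By Pontryagin duality, $S^{\perp\perp}=\cl S$.
The maximal isotropic subgroups are those with $S=S^\perp$.
We write $X[n]$ for the kernel of multiplication by $n$ on an abelian group $X$.
Since $(nL)^\perp=L[n]$,
\begin{equation}
  \label{eq:closure}
  \cl{nL}=L[n]^\perp.
\end{equation}
We use two facts from \cite[Lemmas~4.2 and~7.4]{PSV}.
First, if $L$ is the topological direct sum of isotropic subgroups $A^+$ and $A^-$, then the pairing identifies $A^-$ with the dual of $A^+$, and $(L,\nabla)$ is standard.
Second, if $L$ has a compact open subgroup, then it has one which is maximal isotropic.
By the Pontryagin--van Kampen structure theorem, the second fact applies to all groups of finite exponent.

Let $G$ be a compact open maximal isotropic subgroup and put $D=L/G$.
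The pairing identifies $G$ with the dual of the discrete group $D$.
For each positive integer $n$, define an alternating form on $D[n]$ by
\begin{equation}
  \label{eq:bn}
  b_n(x+G,y+G)=n\pair xy \qquad (nx,ny\in G).
\end{equation}
The right side equals both $\pair{nx}y$ and $\pair x{ny}$, so it does not depend on the representatives.
\begin{lemma}
  \label{lemma:construction}
  Let $F$ be a discrete abelian group, $\omega:F\times F\to\T$ an alternating biadditive map, and $K$ a subgroup with $\omega(K,K)=0$.
  The closed subgroup
  \begin{equation*}
    L(F,\omega,K)=\{(f+K,\psi)\in (F/K)\times\hat F : \psi(k)=\omega(f,k)\text{ for all }k\in K\}
  \end{equation*}
  has a symplectic self-duality given by
  \begin{equation*}
    \pair{(f_1+K,\psi_1)}{(f_2+K,\psi_2)}=\psi_1(f_2)-\psi_2(f_1)-\omega(f_1,f_2).
  \end{equation*}
  The kernel $G$ of the projection to $F/K$ is compact, open and maximal isotropic.
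  The homomorphism $j(f)=(f+K,\omega(f,\cdot))$ satisfies
  \begin{equation*}
    \pair{j(f_1)}{j(f_2)}=\omega(f_1,f_2),\qquad j^{-1}(G)=K,\qquad j(F)+G=L(F,\omega,K).
  \end{equation*}
\end{lemma}
\begin{proof}
  Write $L=L(F,\omega,K)$.
  Adding $k\in K$ to $f_1$ changes the formula for the pairing by $-\psi_2(k)-\omega(k,f_2)=0$, and similarly for $f_2$.
  So the pairing is well defined. It is alternating, biadditive and continuous, and the assertions about $j$ follow by substitution.
  The group $G$ is the annihilator of $K$ in $\hat F$, and $L/G=F/K$.
  The pairing of $(0,\psi)\in G$ with an element lying over $f+K$ is $\psi(f)$.
  Hence $G^\perp=G$, and $\nabla$ maps $G$ isomorphically onto the annihilator of $G$ in $\hat L$, which is open.
  For the same reason, the induced map $L/G\to \hat G$ is bijective.
  Thus $\nabla$ is continuous, open and bijective.
\end{proof}
Any integer which kills $F$ kills $L(F,\omega,K)$.
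If $F$ is infinite, the weight of $L(F,\omega,K)$ is at most $|F|$.
We shall omit $j$ from the notation.

\section{Standard triples, groups of exponent $p^3$}
\label{sec:standard}
In this section $p$ is any prime, $L$ is killed by a power of $p$, $G$ is a compact open maximal isotropic subgroup, and $D=L/G$.
\begin{prop}
  \label{prop:splitting}
  Suppose that $D=D^+\oplus D^-$, and that for every $i$ the subgroups $D^+[p^i]$ and $D^-[p^i]$ are isotropic for $b_{p^i}$.
  Then $(L,\nabla,G)$ is a standard triple.
\end{prop}
\begin{proof}
  Let $L^\pm$ be the preimage of $D^\pm$ in $L$, and let $G^\pm=(L^\pm)^\perp$.
  Since $G$ is dual to $D$, we have $G=G^+\oplus G^-$.

  By Pr\"ufer's theorem, $D^+$ is a direct sum of cyclic groups. Let $d_j$ ($j\in J$) be their generators, with lifts $x_j\in L^+$.
  Order $J$ totally in such a way that the order of $d_j$ is a non-decreasing function of $j$.
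  If $k<j$, the hypothesis shows that $\pair{x_k}{x_j}$ is killed by the order of $d_j$.
  So for each $k$ there is an element $g_k$ of $G\cong\hat D$ such that
  \begin{equation*}
    \pair{g_k}{x_j}=
    \begin{cases}
      -\pair{x_k}{x_j}&\text{if } j>k,\\
      0&\text{if } j\leq k.
    \end{cases}
  \end{equation*}
  The elements $x_k+g_k$ are pairwise orthogonal.
  Together with $G^+$ they generate an isotropic subgroup $A^+$ with $A^++G=L^+$.
  An element of $A^+\cap G$ is orthogonal to $A^++G$, so $A^+\cap G=G^+$.

  Construct $A^-$ in the same way.
  The addition map $A^+\times A^-\to L$ restricts to an isomorphism $G^+\times G^-\to G$ of open subgroups, and induces the bijection $D^+\times D^-\to D$ on the quotients.
  It is therefore an isomorphism.
  Finally, $A^-\cap (G^+)^\perp=A^-\cap G^\perp=G^-$, so $G^-$ is the annihilator of $G^+$ in $A^-$.
\end{proof}
The next lemma is classical \cite{Kaplansky,Gross}. It is the only step of this section which needs countability.
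\begin{lemma}
  \label{lemma:countable}
  Let $N$ be a vector space of at most countable dimension with a non-degenerate alternating form.
  Every isotropic subspace lies in an isotropic subspace which has an isotropic complement.
\end{lemma}
\begin{proof}
  Enlarge the subspace to a maximal isotropic subspace $S$, so that $S=S^\perp$.
  Let $y_1,y_2,\dots$ lift a basis of $N/S$.
  The functionals which they define on $S$ are linearly independent, so any finitely many of them take arbitrary prescribed values at some point of $S$.
  We may therefore successively add an element of $S$ to each $y_k$ to make it orthogonal to $y_1,\dots,y_{k-1}$.
  The resulting vectors span an isotropic complement.
\end{proof}
\begin{theorem}
  \label{theorem:cube}
  If $L$ is second countable and $p^3L=0$, then $(L,\nabla,G)$ is a standard triple for every compact open maximal isotropic subgroup $G$.
  In particular, $(L,\nabla)$ is standard.
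\end{theorem}
\begin{proof}
  The group $D$ is countable, and $b_{p^i}=0$ for $i\geq3$.
  For $i=1,2$, let $\rho_i:D[p^i]\to N_i$ be the quotient by the radical of $b_{p^i}$.
  Both forms are killed by $p$, the second because $p^3L=0$.
  Hence $N_1$ and $N_2$ are non-degenerate alternating spaces over $\Z/p\Z$.
  By (\ref{eq:bn}),
  \begin{equation*}
    b_{p^2}(x,y)=b_p(x,py)\qquad (x\in D[p],\ y\in D[p^2]).
  \end{equation*}
  So inclusion and multiplication by $p$ induce mutually adjoint maps $\iota:N_1\to N_2$ and $\pi:N_2\to N_1$.
  Both composites are multiplication by $p$, hence zero.
  By adjointness, $\iota N_1$ and $\pi N_2$ are isotropic.

  Lemma~\ref{lemma:countable} gives decompositions $N_i=N_i^+\oplus N_i^-$ into isotropic subspaces with
  \begin{equation*}
    \iota N_1\subset N_2^+,\qquad \pi N_2\subset N_1^-.
  \end{equation*}
  Adjointness and non-degeneracy imply that $\pi N_2^+=0$ and $\iota N_1^-=0$.
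  Thus $\iota N_1^\pm\subset N_2^\pm$ and $\pi N_2^\pm\subset N_1^\pm$.

  We now lift these decompositions to $D$.
  For $i=1,2,3$, choose a set $B_i\subset D[p^i]$ which maps bijectively onto a basis of the vector space
  \begin{equation*}
    D[p^i]/(D[p^{i-1}]+pD[p^{i+1}]).
  \end{equation*}
  For $i=1,2$, the set $\rho_i^{-1}(N_i^+\cup N_i^-)$ generates $D[p^i]$, and we choose $B_i$ inside it.
  Multiplication by $p^{i-1}$ identifies the displayed space with $(p^{i-1}D)[p]/(p^iD)[p]$.
  Hence the elements $p^{i-1}d$, for $d\in B_i$ and $i=1,2,3$, are linearly independent, and the sum $D_0$ of the cyclic groups generated by the elements of the $B_i$ is direct.
  Also $D[p^i]\subset D_0+D[p^{i-1}]+pD$ for each $i$. So $D=D_0+pD$, and iteration gives $D=D_0$.

  For $i=1,2$, give each $d\in B_i$ a sign for which $\rho_i(d)\in N_i^\pm$. Give the elements of $B_3$ the sign $+$.
  Let $D^\pm$ be generated by the elements of the corresponding sign, so that $D=D^+\oplus D^-$.
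  If $d\in B_1$ then $\rho_2(d)=\iota\rho_1(d)$, and if $d\in B_2$ then $\rho_1(pd)=\pi\rho_2(d)$.
  If $d\in B_3$ then $\rho_2(pd)=0$, because $p^3L=0$, and so $\rho_1(p^2d)=\pi\rho_2(pd)=0$.
  It follows that $\rho_i(D^\pm[p^i])\subset N_i^\pm$ for $i=1,2$, and Proposition~\ref{prop:splitting} applies.
\end{proof}
\begin{cor}
  Let $L$ be a second countable topological torsion group whose primary components satisfy $p^3L_p=0$ for all $p$.
  Then every symplectic self-duality of $L$ is standard.
\end{cor}
\begin{proof}
  Write $L$ as the restricted product of the $L_p$ with respect to compact open subgroups $G_p$.
  By \cite[Theorem~11.1]{PSV}, $\nabla$ restricts to symplectic self-dualities $\nabla_p$ of the $L_p$, almost all $G_p$ are maximal isotropic, and $(L,\nabla)$ is standard provided that all the pairs $(L_p,\nabla_p)$ and almost all the triples $(L_p,\nabla_p,G_p)$ are.
  Theorem~\ref{theorem:cube} supplies both conditions.
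\end{proof}

\section{A quadratic obstruction}
\label{sec:obstruction}
Let $\End(L)$ be the ring of continuous endomorphisms of $L$.
It has the involution $T^*=\nabla^{-1}\hat T\nabla$, characterized by $\pair{Tx}y=\pair x{T^*y}$.
\begin{defn*}[Test module]
  Let $n\geq 2$.
  A test module of level $n$ for $(L,\nabla)$ is a left $\End(L)$-module $R$, together with a biadditive map $\beta:R\times R\to\T$ and a surjective additive map $t:R\to\Z/n\Z$, such that
  \begin{equation*}
    \beta(Tr,r')=\beta(r,T^*r')\quad\text{and}\quad \beta(r,r)=t(r)^2/n
  \end{equation*}
  for all $r,r'\in R$ and $T\in\End(L)$.
\end{defn*}
\begin{prop}
  \label{prop:obstruction}
  Suppose that $(L,\nabla)$ has a test module of level $n$, and put $n'=n/\gcd(n,2)$.
  \begin{enumerate}
  \item The pair $(L,\nabla)$ is not standard.
  \item There is a unital ring homomorphism $\chi:\End(L)\to\Z/n'\Z$ such that $\chi(T^*)=\chi(T)$ for all $T$.
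  \item If $n\neq2$, then $L$ is not isomorphic to any $A\times\hat A$.
  \item If $n\neq 2,4$, then $L$ has no symmetric self-duality.
  \end{enumerate}
\end{prop}
\begin{proof}
  Fix $r_0\in R$ with $t(r_0)=1$.

  (1) If $(L,\nabla)$ is standard, the projections $e_1,e_2$ onto its two isotropic factors satisfy $e_1+e_2=1$ and $e_i^*e_i=0$.
  Then $\beta(e_ir_0,e_ir_0)=0$, so $t(e_ir_0)^2=0$.
  This makes $1=t(e_1r_0)+t(e_2r_0)$ nilpotent in $\Z/n\Z$, which is impossible.

  (2) By polarization, $\beta(r,r')+\beta(r',r)=2t(r)t(r')/n$.
  The left side takes the same value at $(Tr,r_0)$ as at $(r,T^*r_0)$. Therefore
  \begin{equation*}
    t(Tr)\equiv t(r)\,t(T^*r_0)\pmod{n'}.
  \end{equation*}
  Let $\chi(T)$ be the class of $t(Tr_0)$ modulo $n'$. This map is additive and unital.
  Taking $r=r_0$ gives $\chi(T)=\chi(T^*)$, and then taking $r=Sr_0$ gives $\chi(TS)=\chi(T)\chi(S)$.

  For the remaining parts, note that the pairing of any self-duality of $L$ has the form $\pair{Tx}y$ for an automorphism $T$, and that $\chi(T)$ is then a unit.

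  (3) Suppose that $L\cong A\times\hat A$. Let $T$ correspond to the self-duality transported from $\nabla^0$, and let $e$ be the projection onto the factor $A$.
  Then $\pair{Tex}y=\pair{Tx}{(1-e)y}$, so $Te=(1-e^*)T$.
  Hence $\chi(e)=1-\chi(e)$.
  Multiplying by the idempotent $\chi(e)$ gives $\chi(e)=0$, and so $0=1$ in $\Z/n'\Z$. Thus $n=2$.

  (4) If $\pair{Tx}y$ is symmetric then $T^*=-T$, so $2\chi(T)=0$.
  Since $\chi(T)$ is a unit, $n'\leq2$. Thus $n$ is $2$ or $4$.
\end{proof}

\section{Groups of weight $\aleph_1$}
\label{sec:aleph}
Fix $n\geq 2$.
Let $\Lambda$ be the free abelian group on symbols $e_i$ indexed by the countable ordinals $i<\omega_1$.
Let $b$ be the alternating integral form on $\Lambda$ with
\begin{equation*}
  b(e_i,e_j)=1\quad\text{whenever } i<j.
\end{equation*}
Write $v(j)$ for the coordinates of $v$, and $s(v)$ for their sum.
Then
\begin{equation}
  \label{eq:difference}
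  b(v,e_{j+1})-b(v,e_j)=v(j)+v(j+1),
\end{equation}
and $b(v,w)=s(v)s(w)$ if the support of $v$ lies entirely before that of $w$.
We keep the same notation for $\Lambda_n=\Lambda/n\Lambda$, where $b$ and $s$ take values in $\Z/n\Z$.
Applying (\ref{eq:difference}) at the last non-zero coordinate of $v$ shows that $b$ is non-degenerate on $\Lambda_n$.

A statement about $\alpha<\omega_1$ holds \emph{eventually} if it holds for all $\alpha$ beyond some countable ordinal.
If each of countably many statements holds eventually, so does their conjunction.
Call a family $(v_\alpha)_{\alpha<\omega_1}$ in $\Lambda_n$ \emph{weakly Cauchy} if $b(v_\alpha,w)$ is eventually constant for each $w\in\Lambda_n$.
\begin{lemma}
  \label{lemma:families}
  Let $(v_\alpha)$ be weakly Cauchy.
  There are unique $u\in\Lambda_n$ and $\tau\in\Z/n\Z$ with the following property: for each $\lambda<\omega_1$, eventually $v_\alpha-u$ is supported in $[\lambda,\omega_1)$ and has coordinate sum $\tau$.
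  If $u'$ and $\tau'$ belong to a second weakly Cauchy family $(v'_\alpha)$, then
  \begin{equation}
    \label{eq:iterated}
    \lim_\alpha\lim_\gamma b(v_\alpha,v'_\gamma)=b(u,u')+s(u)\tau'-\tau s(u')+\tau\tau'.
  \end{equation}
  When the two families coincide, this limit is $\tau^2$.
\end{lemma}
\begin{proof}
  Let $\lambda<\omega_1$ be a non-zero limit ordinal, and suppose that $b(v,e_j)=0$ for all $j<\lambda$.
  Since $v$ has finite support, (\ref{eq:difference}) gives $v(j)=0$ for all $j<\lambda$, and then $s(v)=-b(v,e_0)=0$.
  Apply this to the differences $v_\alpha-v_\gamma$ for large $\alpha$ and $\gamma$.
  We find that $s(v_\alpha)$ and the restriction of $v_\alpha$ to $[0,\lambda)$ are eventually constant.
  The coordinatewise limit $u$ of the $v_\alpha$ therefore exists, and has only finitely many non-zero coordinates below each $\lambda$.
  Countable subsets of $\omega_1$ are bounded, so $u$ has finite support.
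  This $u$ and $\tau=\lim_\alpha s(v_\alpha)-s(u)$ have the required property, and no other choice does.

  For fixed $\alpha$, the inner limit in (\ref{eq:iterated}) is $b(v_\alpha,u')+s(v_\alpha)\tau'$.
  Eventually $b(v_\alpha,u')=b(u,u')-\tau s(u')$ and $s(v_\alpha)=s(u)+\tau$, which gives the formula.
\end{proof}
\begin{prop}
  \label{prop:aleph}
  In each of the following cases, $L=L(F,\omega,K)$ has weight $\aleph_1$ and has a test module of level $n$.
  \begin{enumerate}
  \item $F=\Lambda/n^2\Lambda$, $\omega=b/n^2$ and $K=nF$. Here $L$ has exponent $n^2$.
  \item $n$ is a power of a prime $p$, $F=\Lambda\otimes\Z[1/p]$, $\omega=b \bmod \Z$ and $K=\Lambda$. Here $L$ is a torsion-free topological $p$-group.
  \end{enumerate}
\end{prop}
\begin{proof}
  Both $F$ and the discrete quotient $D=F/K$ of $L$ have cardinality $\aleph_1$, so $L$ has weight $\aleph_1$.
  In case (1), $n^2L=0$ and $\pair{e_0}{e_1}=1/n^2$.
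  In case (2), $D$ is a $p$-group and $G\cong\Z_p^{\omega_1}$, so $L$ is a topological $p$-group and can have only $p$-torsion.
  Suppose that $p$ kills $(d,\psi)\in L$.
  Then $\psi=0$ because $pF=F$, and $d=v/p+\Lambda$ for some $v\in\Lambda$.
  The definition of $L$ gives $b(v,\Lambda)\subset p\Z$, so $d=0$ by non-degeneracy on $\Lambda/p\Lambda$.

  Put $f_i=e_i$ in case (1), and $f_i=e_i/n$ in case (2).
  In both cases $e_i\mapsto f_i+G$ identifies $\Lambda_n$ with $D[n]$, and $b/n$ with $b_n$.

  Let $R$ be the group of families $r=(l_\alpha)_{\alpha<\omega_1}$ in $L$ for which the net $(nl_\alpha)$ converges.
  The ring $\End(L)$ acts on $R$ termwise.
  Given $r\in R$, the coset $nl_\alpha+G$ is eventually constant, because $G$ is open.
  So there is $l\in L$ such that $n(l_\alpha-l)\in G$ eventually; any sufficiently late term of $r$ will do.
  For large $\alpha$, let $v_\alpha\in D[n]=\Lambda_n$ be the class of $l_\alpha-l$, and put $v_\alpha=0$ for the other $\alpha$.
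  If $y\in L$ lifts $w\in\Lambda_n$, then eventually
  \begin{equation*}
    b(v_\alpha,w)/n=\pair{nl_\alpha-nl}y.
  \end{equation*}
  This net converges and takes finitely many values, so $(v_\alpha)$ is weakly Cauchy.
  Let $t(r)$ be the element $\tau$ given by Lemma~\ref{lemma:families}.
  A different choice of $l$ changes the late $v_\alpha$ by a constant, which affects $u$ but not $\tau$.
  Thus $t$ is well defined and additive.
  The elements $nf_\alpha=(0,\omega(nf_\alpha,\cdot))$ converge in $G$, because $\omega(nf_\alpha,f)$ is eventually constant for each $f\in F$.
  So $(f_\alpha)$ lies in $R$, and $t$ takes the value $1$ on it.

  For $r,r'\in R$, define
  \begin{equation*}
    \beta(r,r')=\lim_\alpha\lim_\gamma n\pair{l_\alpha}{l'_\gamma}.
  \end{equation*}
  The limits exist by Lemma~\ref{lemma:families}, since for large $\alpha$ and $\gamma$
  \begin{equation*}
    n\pair{l_\alpha}{l'_\gamma}=b(v_\alpha,v'_\gamma)/n+\pair{nl_\alpha}{l'}+\pair l{nl'_\gamma-nl'}.
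  \end{equation*}
  By its definition, $\beta$ is biadditive and $\beta(Tr,r')=\beta(r,T^*r')$.
  Now take $r'=r$ and $l'=l$, and let $z=\lim_\alpha nl_\alpha$.
  The last two terms above tend to $\pair zl+\pair l{z-nl}=0$, and the first tends to $t(r)^2/n$.
\end{proof}

\section{Second countable groups of exponent $n^4$}
\label{sec:countable}
Again fix $n\geq2$.
Let $E$ be the free abelian group on $e_1,e_2,\dots$, with the alternating form $b$ which makes it the orthogonal sum of the planes $\Z e_{2i-1}+\Z e_{2i}$, with $b(e_{2i-1},e_{2i})=1$.
Let $s:E\to\Z$ be the sum of the coordinates.
For $e\in E$, $k\in \Z$ and $q\geq 1$,
\begin{equation}
  \label{eq:independence}
  b(e,\cdot)+ks\equiv0\pmod q\quad\text{implies}\quad k\in q\Z\text{ and } e\in qE.
\end{equation}
Indeed, evaluation at a basis vector of large index gives $k\in q\Z$, and the other basis vectors then give $e\in qE$.

We define two free abelian groups with alternating integral forms.
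The first is
\begin{equation*}
  M=U\oplus V\oplus W,\qquad W=Y\oplus\Z x\oplus\Z z.
\end{equation*}
Here $U$, $V$ and $Y$ are mutually orthogonal copies of $E$, and $b$ is extended to $M$ by the following table.
\begin{equation}
  \label{eq:table}
  \begin{array}{c|ccccc}
    & U & V & Y & x & z\\ \hline
    b(x,\cdot) & s & 0 & s & 0 & 1\\
    b(z,\cdot) & 0 & s & s & -1 & 0
  \end{array}
\end{equation}
Let $(w_i)_{i\in I}$ be the basis of $W$ formed by $x$, $z$ and the given basis of $Y$.
The second group is
\begin{equation*}
  P=V'\oplus W'\oplus H,
\end{equation*}
where $m\mapsto m'$ is an isomorphism of $V\oplus W$ onto a new copy $V'\oplus W'$, and $H=\bigoplus_{i\in I}E_i$ is an orthogonal sum of copies of $E$.
The form $b'$ on $P$ extends that of $H$ by
\begin{equation*}
  b'(m_1',m_2')=-b(m_1,m_2),\qquad b'(V',H)=0,\qquad
  b'(w_i',\cdot)|_{E_j}=
  \begin{cases}
    s&\text{if } i=j,\\
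    0&\text{if } i\neq j.
  \end{cases}
\end{equation*}
Put
\begin{equation*}
  F=M/n^2M\oplus P/n^4P,\qquad \omega=\frac b{n^2}\oplus\frac{b'}{n^4}.
\end{equation*}
We use the same symbols for elements and subgroups of $M\oplus P$ and for their images in $F$.
For $m\in V\oplus W$, write $\delta m=m+nm'$. Define
\begin{equation*}
  K=nU+\delta V+n\delta W+n^2H\subset F.
\end{equation*}
This subgroup is isotropic.
Indeed, $\omega(\delta m_1,\delta m_2)=0$ by the definition of $b'$.
The subgroup $\delta V$ is orthogonal to $U$ and $H$, and $U$ is orthogonal to $H$.
In the remaining cases, $nU$ against $nU+n\delta W$ and $n^2H$ against $n\delta W+n^2H$, the denominators are cleared.

For the rest of this section, $L=L(F,\omega,K)$ and $G$ are as in Lemma~\ref{lemma:construction}, $G_0=G[n^2]$, and closures are taken in $L$.
The group $L$ is second countable.
Its exponent is $n^4$, since $n^4F=0$ and $\omega$ takes the value $1/n^4$.
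\begin{lemma}
  \label{lemma:subgroups}
  The following hold.
  \begin{enumerate}
  \item $M\cap K=nU$ in $F$.
  \item $L[n^2]=M+G_0$, and $nG_0\subset\cl{n^2L}$.
  \item $\cl{nL[n^2]}=nM+nG_0+\cl{nU}$.
  \item $\cl{L[n^2]+nL}=L[n^2]+nL+\cl{\delta V}$.
  \end{enumerate}
  Here $nL[n^2]$ denotes the image of $L[n^2]$ under multiplication by $n$.
\end{lemma}
\begin{proof}
  (1) If the component of $nu+\delta v+n\delta w+n^2h$ in $P/n^4P$ vanishes, then $v\in n^3V$ and $w\in n^2W$.
  Its component in $M/n^2M$ is then $nu$.

  (2) Let $l\in L[n^2]$. Write $l=m+v'+w'+h+g$ with $m\in M$, $v\in V$, $w\in W$, $h\in H$ and $g\in G$.
  Every $k\in K\cap n^2F$ is orthogonal to both $l$ and $g$, so $\omega(m+v'+w'+h,k)=0$.
  Letting $k$ range over $n^2H$ gives $b'(w'+h,H)\subset n^2\Z$.
  By (\ref{eq:independence}), applied to each $E_i$, we get $w\in n^2W$ and $h\in n^2H$.
  Letting $k$ range over $n^2\delta V=n^3V'$ now gives $b(v,V)\subset n\Z$, so $v\in nV$.
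  The subgroups $nV'$, $n^2W'$ and $n^2H$ lie in $M+K$, so $l\in M+G$.
  Since $n^2$ kills the image of $M$, this proves that $L[n^2]=M+G_0$.

  We have $nU\subset K$, and $nm=n\delta m-n^2m'$ for $m\in V\oplus W$. Hence $nM\subset K+n^2F$, and $G_0$ is orthogonal to $nM$.
  So $nG_0$ is orthogonal to $M+G_0$, and (\ref{eq:closure}) gives the second assertion.

  In (3) and (4), the right side contains the subgroup whose closure is being taken, and is contained in that closure.
  It suffices to show that the right side is closed, and for this it suffices that it meet the open subgroup $G$ in a compact set.
  In (3), part (1) shows that the intersection is $nG_0+\cl{nU}$, which is compact.
  In (4), the right side is $M+nF+G_0+nG+\cl{\delta V}$.
  Since $K\subset M+nF$, its intersection with $G$ is $K+G_0+nG+\cl{\delta V}$.
  The subgroups $nU$, $n\delta W$ and $n^2H$ of $K$ are killed by $n^2$, so this intersection is the compact group $G_0+nG+\cl{\delta V}$.
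\end{proof}
\begin{prop}
  \label{prop:countable}
  The group
  \begin{equation*}
    R=\bigl\{(a,c)\in\cl{nL[n^2]}\times\cl{L[n^2]+nL}\;:\;a-nc\in\cl{n^2L}\bigr\},
  \end{equation*}
  with $\beta((a_1,c_1),(a_2,c_2))=\pair{a_1}{c_2}$ and a suitable map $t$, is a test module of level $n$ for $L$.
\end{prop}
\begin{proof}
  The three closed subgroups in the definition of $R$ are stable under every continuous endomorphism.
  So $\End(L)$ acts diagonally on $R$, and $\beta(Tr,r')=\beta(r,T^*r')$.

  \emph{Step 1: the map $t$.}
  The coefficient of $x$, taken modulo $n$, is a homomorphism on $F$ which vanishes on $K$.
  Through $L/G=F/K$ it defines a homomorphism $\xi:L\to\Z/n\Z$.
  If $(a,c)\in R$, then $a\in nm+G$ for some $m\in M$, by Lemma~\ref{lemma:subgroups}(3).
  By Lemma~\ref{lemma:subgroups}(1), $m$ is unique modulo $U+nM$.
  Therefore
  \begin{equation*}
    t(a,c)=\xi(m)-\xi(c)
  \end{equation*}
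  is a well-defined additive map on $R$.

  \emph{Step 2: a reduction.}
  By Lemma~\ref{lemma:subgroups}(2), the pairs
  \begin{equation}
    \label{eq:negligible}
    (nl,l)\quad (l\in L[n^2]),\qquad (0,d)\quad (d\in nL+G_0)
  \end{equation}
  lie in $R$, and $t$ vanishes on them.
  Adding one of them to $(a,c)\in R$ does not change $\pair ac$.
  For the first kind, the change is $\pair{a-nc}l$, which is zero by (\ref{eq:closure}).
  For the second kind, the change is $\pair ad$. Since $nd\in\cl{n^2L}$, the element $d$ is orthogonal to $nL[n^2]$, and hence to $a$.

  By Lemma~\ref{lemma:subgroups}(4), we can subtract pairs from (\ref{eq:negligible}) to bring $c$ into $\cl{\delta V}$.
  By Lemma~\ref{lemma:subgroups}(3), we can then subtract $(ng,0)=(ng,g)-(0,g)$, for some $g\in G_0$, to bring $a$ into $nM+\cl{nU}$.
  So it is enough to prove $\pair ac=t(a,c)^2/n$ for elements of $R$ of the form
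  \begin{equation}
    \label{eq:reduced}
    (a,c)=(nm+\alpha,\gamma),\qquad m\in M,\quad\alpha\in\cl{nU},\quad\gamma\in\cl{\delta V}.
  \end{equation}

  \emph{Step 3: the quadratic identity.}
  Given any pair of the form (\ref{eq:reduced}), define characters of $M$ by $\phi=\pair\alpha\cdot$ and $\psi=\pair{n\gamma}\cdot$.
  If $\alpha=nu$ then $\phi=b(u,\cdot)/n$, and if $\gamma=\delta v$ then $\psi=b(v,\cdot)/n$.
  By (\ref{eq:table}) and continuity, we have in general
  \begin{equation}
    \label{eq:vanishing}
    \phi(V+Y+\Z z)=0,\qquad\psi(U+Y+\Z x)=0.
  \end{equation}
  The pair lies in $R$ if and only if $nm+\alpha-n\gamma$ is orthogonal to $L[n^2]=M+G_0$.
  It is always orthogonal to $G_0$, since $\alpha,\gamma\in G$ and $G_0$ is orthogonal to $nM$.
  So the pair lies in $R$ if and only if
  \begin{equation}
    \label{eq:membership}
    b(m,\cdot)/n=\psi-\phi\quad\text{on } M.
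  \end{equation}
  Suppose that this holds. Then $b(m,Y)\subset n\Z$.
  By (\ref{eq:independence}), the $Y$-component of $m$ lies in $nY$, and the coefficients of $x$ and $z$ in $m$ sum to a multiple of $n$.
  The element $nm$ of $L$ depends only on $m$ modulo $nM$, so we may assume that
  \begin{equation*}
    m=m_1+m_2,\qquad m_1=u+kx,\qquad m_2=v-kz,
  \end{equation*}
  with $u\in U$, $v\in V$ and $k\in\Z$.
  Then $t(a,c)=k$, and $\psi(m_1)=\phi(m_2)=0$ by (\ref{eq:vanishing}).
  Using $\pair\alpha\gamma=0$, (\ref{eq:membership}) and (\ref{eq:table}), we obtain
  \begin{equation*}
    \pair ac=\pair m{n\gamma}=-\psi(m_2)=-\frac{b(m,m_2)}n=-\frac{b(u+kx,v-kz)}n=\frac{k^2}n.
  \end{equation*}

  \emph{Step 4: surjectivity of $t$.}
  Let $\sigma_j=\sum_{i=1}^j(e_{2i}-e_{2i-1})\in E$.
  Then $s(\sigma_j)=0$, and $b(\sigma_j,e_i)=-1$ for $i\leq2j$.
  Let $u_j$ be the copy of $\sigma_j+e_{2j+1}$ in $U$, and $v_j$ the copy of $\sigma_j-e_{2j+1}$ in $V$.
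  In the compact group $G$, choose cluster points $\alpha$ of $(nu_j)$ and $\gamma$ of $(\delta v_j)$.
  The associated characters are the pointwise limits of $b(u_j,\cdot)/n$ and $b(v_j,\cdot)/n$:
  \begin{equation*}
    \begin{array}{c|ccccc}
      & U & V & Y & x & z\\ \hline
      \phi & -s/n & 0 & 0 & -1/n & 0\\
      \psi & 0 & -s/n & 0 & 0 & 1/n
    \end{array}
  \end{equation*}
  Comparison with (\ref{eq:table}) shows that (\ref{eq:membership}) holds for $m=x-z$.
  Hence the pair $(n(x-z)+\alpha,\gamma)$ lies in $R$, and $t$ takes the value $1$ on it.
\end{proof}

\section{Non-standard pairs, groups without symmetric self-duality}
\label{sec:conclusions}
\begin{theorem}[Non-standard pairs]
  \label{theorem:examples}
  For every $n\geq2$, there are non-standard symplectic self-dualities on a group of exponent $n^2$ and weight $\aleph_1$, and on a second countable group of exponent $n^4$.
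  If $n\neq2$, neither group is isomorphic to any $A\times\hat A$.
  If $n\neq2,4$, neither group has a symmetric self-duality.

  For every prime $p$, there is also a torsion-free topological $p$-group of weight $\aleph_1$ which has a symplectic self-duality and no symmetric one.
\end{theorem}
\begin{proof}
  Apply Proposition~\ref{prop:obstruction} to the test modules of Propositions~\ref{prop:aleph}(1) and~\ref{prop:countable}.
  For the last assertion, use Proposition~\ref{prop:aleph}(2) with $n=p^3$.
\end{proof}
For instance, there is a second countable self-dual group of exponent $81$ with no symmetric self-duality.
\begin{theorem}[The exponents which force standardness]
  \label{theorem:exponents}
  Let $m$ be a positive integer.
  Either let $\mathfrak C$ be the class of \lca s killed by $m$ and put $e=2$, or let $\mathfrak C$ be the class of second countable such groups and put $e=4$.
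  Of the assertions below, the first two are equivalent, and all four are equivalent when $m$ is odd.
  \begin{enumerate}
  \item There is no prime $p$ such that $p^e$ divides $m$.
  \item Every symplectic self-duality of a group in $\mathfrak C$ is standard.
  \item Every group in $\mathfrak C$ with a symplectic self-duality is isomorphic to some $A\times\hat A$.
  \item Every group in $\mathfrak C$ with a symplectic self-duality has a symmetric one.
  \end{enumerate}
\end{theorem}
\begin{proof}
  A group killed by $m$ is the topological direct sum of its finitely many primary components, and these are mutually orthogonal for any self-duality.
  So it suffices to prove that (1) implies (2) when $m$ is a prime power.
  For $e=4$ this is Theorem~\ref{theorem:cube}.
  For $e=2$ it is \cite[Theorem~4.6]{PSV}; it also follows from Proposition~\ref{prop:splitting}, since all the forms $b_{p^i}$ vanish when $pL=0$.
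  Example~\ref{eg:standard} shows that (2) implies (3) and that (3) implies (4).
  If $p^e$ divides $m$, then Theorem~\ref{theorem:examples} with $n=p$ shows that (2) fails, and that (4) fails if $p$ is odd.
\end{proof}
These two theorems contain the main theorem of Section~\ref{sec:questions}.
The same examples show that standardness is not determined by the underlying group.
\begin{cor}
  \label{cor:two-forms}
  For every odd prime $p$, there is a second countable group $A$ of exponent $p^4$ such that $A\times\hat A$ has a non-standard symplectic self-duality.
  There is also such a group $A$ of exponent $p^2$ and weight $\aleph_1$.
\end{cor}
\begin{proof}
  Let $A$ be the group of Proposition~\ref{prop:countable} or~\ref{prop:aleph}(1) with $n=p$, and let $\chi:\End(A)\to\Z/p\Z$ be as in Proposition~\ref{prop:obstruction}.
  Choose an integer $k$ such that $-k$ is not a square modulo $p$.
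  Multiplication by $k$ is an automorphism of $A$, so $\pair{x_1}{y_1}+k\pair{x_2}{y_2}$ defines a symplectic self-duality of $A\times A\cong A\times\hat A$.

  If it were standard, some idempotent $2\times2$ matrix $X$ over $\End(A)$ would have adjoint $1-X$.
  Applying $\chi$ to the entries would give an idempotent matrix $\bar X$ over $\Z/p\Z$ with
  \begin{equation*}
    \bar X^{\mathsf T}J=J(1-\bar X),\qquad J=\operatorname{diag}(1,k).
  \end{equation*}
  Then $\bar X^{\mathsf T}J\bar X=0$.
  The quadratic form with matrix $J$ has no non-trivial zero, so $\bar X=0$.
  The displayed equation now reads $J=0$, a contradiction.
\end{proof}
\begin{remark}
  \label{remark:two}
  For $p=2$, the least exponents of non-standard pairs are $4$ in general and $16$ in the second countable case.
  The factor $2$ in the polarization identity prevents our argument from saying anything about the underlying groups at these exponents.
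  Taking $n=4$ gives $2$-groups, of exponents $2^4$ and $2^8$ respectively, which are not of the form $A\times\hat A$.
  Taking $n=8$ gives $2$-groups, of exponents $2^6$ and $2^{12}$ respectively, with no symmetric self-duality.
  We do not claim that these four exponents are the least possible.
\end{remark}

\end{document}
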